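\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Gal}{{\rm Gal}^*(A)}
\newcommand{\Fib}{{\rm Fib}^*(A)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}. }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\textsc{unitary galois extensions and fibre functors\\ for a compact quantum group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the Hopf $*$-algebra of a compact quantum group. Bichon proved that
the category of $A$-$*$-Galois extensions with a positive Haar measure is
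equivalent to the category of $*$-fibre functors on unitary $A$-comodules. We
give a short and self-contained proof. It rests on one observation: a Galois
extension with a scalar product for which the canonical map is unitary is
automatically a $*$-Galois extension with a positive Haar measure. A $*$-fibre
functor $\eta$ preserves unitaries, so the observation applies at once to
$\eta(A)$. The faithfulness of the Haar measure and the existence of $C^*$-norms
follow from the same argument.
\end{abstract}

\section{Introduction}

Let $X$ be a torsor for a compact group $G$. The bijection $(g,x)\mapsto(gx,x)$
from $G\times X$ to $X\times X$ preserves the invariant measures, and so induces
a unitary operator. In this paper we show that the quantum version of this
unitarity is enough to produce the involution of a quantum torsor. We use this
to simplify the classification of fibre functors.

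\medskip

Ulbrich \cite{U1,U2} showed that the fibre functors on the comodules of a Hopf
algebra $A$ correspond to the $A$-Galois extensions of the base field. The
version for compact quantum groups is the main theorem of Bichon's paper
\cite[Theorem 4.3.4]{B1}: {\em if $A$ is a unitarizable Hopf $*$-algebra, the
cotensor product gives an equivalence from the category $\Gal$ of
$A$-$*$-Galois extensions with a positive Haar measure to the category $\Fib$
of $*$-fibre functors.}

The hard part is to obtain an involution and a positive measure from a functor
$\eta$. In \cite{B1} this is done on top of Ulbrich's theorem and tannakian
reconstruction. Bichon, De Rijdt and Vaes \cite[Theorem 3.9]{BDV} gave a more
direct construction; see also \cite[Section 2.3]{NT}, and \cite{PR,DY,N} for
more general actions. These proofs share a pattern. The algebra is assembled
from the spaces ${\rm Hom}(V,\eta(V))$ or their duals, and a candidate for the
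involution is written down by applying $\eta$ to the duality maps of conjugate
comodules. Separate computations then show that it is involutive, that it is
antimultiplicative, that it commutes with the coaction, and that the Haar
measure is positive.

\medskip

We reverse the order, and obtain the scalar product before the involution. The
regular comodule $A$ is a pre-Hilbert space, hence so is the algebra
$Z=\eta(A)$. The canonical map $\kappa_Z:Z\ot Z\to A\ot Z$ is the image under
$\eta$ of the canonical map of $A$, so it is unitary. This forces the adjoint of
a left multiplication on $Z$ to be another left multiplication (proposition
4.1.3), and we take this as the definition of $x^*$. The four properties listed
above then follow from the formal properties of adjoints. There is no need to
decompose $Z$ into irreducible comodules, to solve conjugate equations, or to
compute orthogonality relations on $Z$.

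We assume neither Ulbrich's theorem nor any form of Tannaka--Krein duality. We
even include a proof that the Haar measure of $A$ is positive, since this is a
special case of the positivity to be established.

\medskip

Several ingredients are borrowed. The algebraic skeleton, namely the cotensor
product in one direction and evaluation at the regular comodule in the other,
goes back to Ulbrich. The maps $\beta_V$ of proposition 4.2.1 are used as in the
account of his theorem in \cite[Section 1]{B2}. When the involution is given, it
is well known that the canonical map is unitary and implements the coaction: see
\cite{BS} for quantum groups and \cite{DC} for Galois objects. The role of this
unitary in the representation category is studied in \cite{MR}. Recovering an
involution from adjoints of multiplication operators is a familiar device for
finite-dimensional Frobenius algebras (\cite{V}, \cite[Section 2]{NY}), and is
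close in spirit to the $C^*$-algebra objects of \cite{JP}. Our contribution is
the passage from a unitary canonical map to the $*$-structure, and the resulting
proof of the theorem. We know of no earlier source for these.

\medskip

The paper is arranged as follows. Sections 2 and 3 collect the standard facts
on Galois extensions and unitary comodules, with proofs. Section 4 contains the
unitarity criterion and the equivalence of categories (theorem 4.3.1). In
section 5 we recover the $C^*$-norms of \cite{B1}.

\subsection*{Notations}

The base field is $\C$. Algebras and their morphisms are unital, and tensor
products are algebraic. Scalar products are positive definite and linear in the
second variable. Completeness is never assumed, and a {\em unitary} is a
bijective linear isometry. Left multiplication by $x$ is denoted by $L_x$.

Throughout, $A=(A,m,\iota,\Delta,\varepsilon,S)$ is a Hopf $*$-algebra with unit
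$\iota:\C\to A$. A comodule is a right comodule unless otherwise stated. We
write $\Delta(a)=a_{(1)}\ot a_{(2)}$, and $\alpha_V(v)=v_{(0)}\ot v_{(1)}$ for a
right coaction, $\alpha_Z(x)=x_{(-1)}\ot x_{(0)}$ for a left one.

Two textbook facts are used without proof \cite{Sw}. First, a comodule is the
union of its finite-dimensional subcomodules. Second, if all finite-dimensional
comodules are semisimple, there is a unique linear form $J$ on $A$ such that
\begin{equation}\label{J}
J(1)=1,\qquad J(a_{(1)})\,a_{(2)}=J(a)1=a_{(1)}\,J(a_{(2)})\qquad(a\in A).
\end{equation}

\section{Galois extensions}

\subsection{The canonical map}

\begin{defi}
An {\rm $A$-Galois extension} is a non-zero left $A$-comodule algebra $Z$ whose
{\rm canonical map}
$$\kappa_Z:Z\ot Z\longrightarrow A\ot Z,\qquad x\ot y\longmapsto\alpha_Z(x)(1\ot y),$$
is bijective. Morphisms of Galois extensions are colinear algebra morphisms.
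\end{defi}

The map $\kappa_Z$ is right $Z$-linear in the second factor and left colinear in
the first. An example is $Z=A$, where
$\kappa_A^{-1}(a\ot b)=a_{(1)}\ot S(a_{(2)})b$.

\begin{lemm}[{\cite[Remark 3.11]{Sc}}]\label{bij}
A morphism $f:Z\to T$ of Galois extensions is bijective.
\end{lemm}

\pf Regard $T$ as a left $Z$-module through $f$. The bijection
$\kappa_Z\ot_Z1_T:Z\ot T\to A\ot T$ equals $\kappa_T\circ(f\ot1_T)$. So
$f\ot1_T$ is bijective, and $T\neq0$. \eop

For a right comodule $V$ and a left comodule $Z$, the {\em cotensor product}
$V\wedge Z\subset V\ot Z$ is the kernel of $\alpha_V\ot1_Z-1_V\ot\alpha_Z$. The
coactions are bijections
\begin{equation}\label{cot}
\alpha_V:V\longrightarrow V\wedge A,\qquad\alpha_Z:Z\longrightarrow A\wedge Z,
\end{equation}
with inverses $1_V\ot\varepsilon$ and $\varepsilon\ot1_Z$.

\subsection{The Haar measure}

\begin{defi}
A {\rm Haar measure} on a Galois extension $Z$ is a linear form $\mu$ such that
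$\mu(1)=1$ and $x_{(-1)}\,\mu(x_{(0)})=\mu(x)1$ for all $x\in Z$.
\end{defi}

\begin{lemm}\label{haar}
Suppose that $J$ satisfies (\ref{J}). Then every Galois extension $Z$ has exactly
one Haar measure $\mu$, and
\begin{equation}\label{mu}
(J\ot1_Z)\,\alpha_Z(x)=\mu(x)1\qquad(x\in Z).
\end{equation}
\end{lemm}

\pf By (\ref{J}), the element $c=J(x_{(-1)})x_{(0)}$ satisfies
$\alpha_Z(c)=1\ot c$. Hence $\kappa_Z(c\ot1)=\kappa_Z(1\ot c)$, so
$c\ot1=1\ot c$ and $c$ is a scalar. Thus (\ref{mu}) defines a linear form $\mu$
with $\mu(1)=1$. It is a Haar measure, because
$x_{(-2)}J(x_{(-1)})\ot x_{(0)}=1\ot c$ by (\ref{J}). Applying any Haar measure
$\mu'$ to (\ref{mu}) gives $\mu'=\mu$. \eop

\section{Unitary comodules}

\subsection{The regular comodule}

\begin{defi}
A {\rm unitary comodule} is a comodule $V$, of any dimension, with a scalar
product that is {\rm invariant}:
\begin{equation}\label{inv}
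\la v_{(0)},w_{(0)}\ra\,v_{(1)}^*w_{(1)}=\la v,w\ra1\qquad(v,w\in V).
\end{equation}
Unitary comodules and all colinear maps form a monoidal category $\U(A)$. The
full subcategory of finite-dimensional objects is denoted by $\U_f(A)$. We call
$A$ {\rm unitarizable} if every finite-dimensional comodule admits an invariant
scalar product.
\end{defi}

Let $V$ have a finite orthonormal basis $(v_i)$, with
$\alpha_V(v_j)=\sum_iv_i\ot a_{ij}$. The matrix $a=(a_{ij})$ has inverse
$(S(a_{ij}))$, and (\ref{inv}) says that $a^*a=1$; so $a$ is unitary. It follows
that adjoints of morphisms of $\U_f(A)$ are colinear, and therefore that
orthogonal complements of subcomodules are subcomodules.

{\em From now on $A$ is unitarizable.} Then $J$ exists. The next lemma is
classical \cite{W,DK}.

\begin{lemm}\label{reg}
The formula $\la a,b\ra=J(a^*b)$ makes $A$ a unitary comodule. For this scalar
product $\kappa_A$ is unitary, and the coaction $\alpha_V:V\to V\ot A$ of any
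unitary comodule is isometric.
\end{lemm}

\pf The form is invariant by (\ref{J}). It is hermitian because
$a\mapsto\overline{J(a^*)}$ also satisfies (\ref{J}). Let $V\subset A$ be a
finite-dimensional subcomodule, with some invariant scalar product
$(\cdot|\cdot)$, and write $J(v^*w)=(v|Tw)$. The operator $T$ is self-adjoint.
It is colinear, since in the above matrix notation invariance reads $a^*Ta=T$.
We must show that each eigenvalue $c$ of $T$ is strictly positive.

The eigenspace $W$ is a subcomodule of $A$, and so is $\{w^*:w\in W\}$. Choose a
basis $(e_j)$ of $W$ such that $(e_j^*)$ is orthonormal for an invariant scalar
product on the latter. If $\Delta(e_j)=\sum_ie_i\ot b_{ij}$, then the matrix
$(b_{ij}^*)$ is unitary, so $\sum_jb_{ij}^*b_{kj}=\delta_{ik}$. Since
$e_j=\sum_i\varepsilon(e_i)b_{ij}$, the $\varepsilon(e_i)$ are not all zero, and
$$c\sum_j(e_j|e_j)=J\Big(\sum_je_j^*e_j\Big)=\sum_i|\varepsilon(e_i)|^2>0.$$

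The bijection $\kappa_A$ is isometric because, by (\ref{J}),
$$\la\kappa_A(a\ot b),\kappa_A(a'\ot b')\ra
=J(a_{(1)}^*a'_{(1)})\,J(b^*a_{(2)}^*a'_{(2)}b')=J(a^*a')\,J(b^*b').$$
For the last assertion, apply $J$ to (\ref{inv}). \eop

\subsection{$*$-Fibre functors}

\begin{defi}
A {\rm $*$-fibre functor} is a linear monoidal functor $\eta$ from $\U_f(A)$ to
finite-dimensional Hilbert spaces such that $\eta(f^*)=\eta(f)^*$ for all $f$,
and whose constraints $\widetilde\eta_1:\C\to\eta(\C)$ and
$\widetilde\eta_{V,W}:\eta(V)\ot\eta(W)\to\eta(V\ot W)$ are unitary. These
functors, with the unitary monoidal isomorphisms between them, form the category
$\Fib$.
\end{defi}

We want to evaluate $\eta$ at $A$, so we extend it by direct limits. For a
pre-Hilbert space $E$, let $E_0$ be the unitary comodule $E$ with the trivial
coaction $e\mapsto e\ot1$. A linear map $f:E\to F$ gives a colinear map
$f_0:E_0\to F_0$, and the flip $\tau:M\ot E_0\to E_0\ot M$ is colinear for every
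comodule $M$.

\begin{lemm}\label{ext}
A $*$-fibre functor $\eta$ extends to a linear monoidal functor, with unitary
constraints, from $\U(A)$ to pre-Hilbert spaces and linear maps. A morphism
$u:\eta\to\theta$ of $\Fib$ extends to a unitary monoidal isomorphism. Moreover:

{\rm (a)} $\eta$ preserves isometries, unitaries and kernels;

{\rm (b)} there are unitary identifications $\eta(E_0)=E$, compatible with tensor
products, under which $\eta(f_0)=f$, $\eta(\tau)$ is the flip, and
$u_{E_0}=1_E$.
\end{lemm}

\pf On $\U_f(A)$, the functor $\eta$ preserves the relation $f^*f=1$. If $i$ is
the inclusion of the kernel of $f$, orthogonal complements give a colinear $g$
with $1=ii^*+gf$. So $\ker\eta(f)$ is the image of $\eta(i)$, and (a) holds on
$\U_f(A)$.

Let $M\in\U(A)$. As $V$ runs over the finite-dimensional subcomodules of $M$,
the spaces $\eta(V)$ form a directed system of isometries. Let $\eta(M)$ be
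their union. A colinear map $M\to N$ sends each $V$ into a finite-dimensional
subcomodule $W$ of $N$, and every finite-dimensional subcomodule of $M\ot N$ lies
in some $V\ot W$. So $\eta(f)$, $\widetilde\eta_{M,N}$ and $u_M$ are defined by
passing to the union. The axioms and (a) involve finitely many vectors at a
time, and thus follow from the finite-dimensional case.

For (b), view $e\in E$ as a colinear map $\C\to E_0$, and identify it with
$\eta(e)\widetilde\eta_1(1)\in\eta(E_0)$. This is linear and natural in $E$. For
finite-dimensional $E$, and hence in general, it is unitary: apply $\eta$ to
$e^*e'=\la e,e'\ra$ and to $\sum_ie_ie_i^*=1$, with $(e_i)$ an orthonormal
basis. For $\xi\in\eta(M)$, the unit axioms and the naturality of
$\widetilde\eta$ give
$$\widetilde\eta_{E_0,M}(e\ot\xi)=\eta(e\ot1_M)\xi,\qquad
\widetilde\eta_{M,E_0}(\xi\ot e)=\eta(1_M\ot e)\xi.$$
This proves the assertions on tensor products and flips. Finally $u_{E_0}=1_E$
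because $u$ is natural and $u_\C\widetilde\eta_1=\widetilde\theta_1$. \eop

When applying a given $*$-fibre functor we omit its constraints from the
notation. For instance $\eta(E_0\ot M)=E\ot\eta(M)$ and
$\eta(f_0\ot g)=f\ot\eta(g)$.

\section{Galois extensions and $*$-fibre functors}

Proposition \ref{key} replaces the involution of a Galois extension by a scalar
product. After it, the involution plays no further part in the proof.

\subsection{Unitary Galois extensions}

\begin{defi}
An {\rm $A$-$*$-Galois extension} is a Galois extension $Z$ with a $*$-algebra
structure for which $\alpha_Z$ is a $*$-homomorphism. Its Haar measure is
{\rm positive} if $\mu(x^*x)\geq0$ for all $x$. Such extensions with a positive
Haar measure, and their colinear $*$-homomorphisms, form the category $\Gal$.
\end{defi}

\begin{defi}
A {\rm unitary Galois extension} is a Galois extension $Z$ with a scalar product
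for which $\kappa_Z:Z\ot Z\to A\ot Z$ is unitary.
\end{defi}

\begin{prop}\label{key}
Let $Z$ be a Galois extension with Haar measure $\mu$. The formula
$\la x,y\ra=\mu(x^*y)$ is a bijection from the involutions that make $Z$ an
object of $\Gal$ to the scalar products that make $Z$ a unitary Galois
extension. A morphism of Galois extensions between two such objects is a
$*$-homomorphism if and only if it is unitary.
\end{prop}

\pf Write $\alpha=\alpha_Z$ and $\kappa=\kappa_Z$. Given $x\in Z$, write
$\alpha(x)=\sum_ia_i\ot x_i$ with $(a_i)$ orthonormal, and put
$a=\sum_i\overline{\varepsilon(a_i)}\,a_i$. Since $\kappa$ is onto, there are
$y_k,w_k\in Z$ such that
\begin{equation}\label{prep}
x=\sum_i\la a,a_i\ra\,x_i,\qquad a\ot1=\kappa\Big(\sum_ky_k\ot w_k\Big).
\end{equation}
Both directions of the proof turn on the formula
\begin{equation}\label{star}
x^*=\sum_k\la x,y_k\ra\,w_k.
\end{equation}

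\step1 Suppose that $Z$ is an object of $\Gal$, and let $\la x,y\ra=\mu(x^*y)$.
By (\ref{mu}),
\begin{equation}\label{iso}
(J\ot1_Z)\big(\kappa(x\ot y)^*\,\kappa(x'\ot y')\big)=\la x,x'\ra\,y^*y'.
\end{equation}
Take $y=1$ and replace $x'\ot y'$ by $\sum_ky_k\ot w_k$. The left side becomes
$\sum_i\la a_i,a\ra x_i^*=x^*$, which proves (\ref{star}). If $\la x,x\ra=0$,
then all $\la x,y_k\ra$ vanish by the Cauchy--Schwarz inequality, so $x=0$.
Thus we have a scalar product. Applying $\mu$ to (\ref{iso}) shows that $\kappa$
is isometric, hence unitary.

\step2 Suppose conversely that $Z$ is a unitary Galois extension, and define
$x^*$ by (\ref{star}). For $y,w\in Z$, (\ref{prep}) and the unitarity of
$\kappa$ give
$$\la xy,w\ra=\la\kappa(x\ot y),\,a\ot w\ra
=\Big\la x\ot y,\ \sum_ky_k\ot w_kw\Big\ra=\la y,x^*w\ra.$$
So $L_{x^*}$ is the adjoint of $L_x$. Since $x\mapsto L_x$ is an injective
algebra morphism, $x^*$ does not depend on the choices made, and $Z$ is a
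$*$-algebra.

On $A\ot Z$ too, $L_{t^*}$ is the adjoint of $L_t$. Taking adjoints in
$$L_{\alpha(x)}=\kappa\,(L_x\ot1)\,\kappa^{-1}$$
therefore gives $\alpha(x)^*=\alpha(x^*)$. Finally, by (\ref{mu}),
$$\la1,x\ra\la1,1\ra=\la\kappa(1\ot1),\kappa(x\ot1)\ra
=\la1\ot1,\alpha(x)\ra=\mu(x)\la1,1\ra.$$
Hence $\mu(x^*y)=\la1,x^*y\ra=\la x,y\ra$, and $\mu$ is positive.

\step3 Any involution with $\la x,y\ra=\mu(x^*y)$ makes $L_{x^*}$ the adjoint of
$L_x$, so it is determined by the scalar product. This gives the bijection. A
morphism $f$ of Galois extensions is bijective and preserves the Haar measures
(lemmas \ref{bij} and \ref{haar}). So it is unitary if it preserves involutions.
Conversely, if it is unitary, taking adjoints in $L_{f(x)}=fL_xf^{-1}$ gives
$f(x)^*=f(x^*)$. \eop

We may therefore regard $\Gal$ as the category of unitary Galois extensions and
unitary morphisms. Note that $\la1,1\ra=\mu(1)=1$. Step 1 also proves
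\cite[Corollary 4.3.5]{B1}:

\begin{coro}
If the Haar measure of an $A$-$*$-Galois extension is positive, then it is
faithful: $\mu(x^*x)>0$ for $x\neq0$.
\end{coro}

\subsection{The two functors}

Let $Z$ be a unitary Galois extension. For $V\in\U_f(A)$, let
$\eta_Z(V)=V\wedge Z$, with the scalar product induced from $V\ot Z$, and let
$\eta_Z(f)=f\ot1_Z$. Since $Z$ is a comodule algebra, the formulas
$\widetilde\eta_1(1)=1\ot1$ and
$$\widetilde\eta_{V,W}\Big(\big(\sum_iv_i\ot x_i\big)\ot\big(\sum_jw_j\ot y_j\big)\Big)
=\sum_{i,j}v_i\ot w_j\ot x_iy_j$$
define natural maps $\C\to\eta_Z(\C)$ and
$\eta_Z(V)\ot\eta_Z(W)\to\eta_Z(V\ot W)$, which satisfy the associativity and
unit axioms. For orthonormal $(v_i)$, the scalar product of $\sum_iv_i\ot x_i$
and $\sum_iv_i\ot y_i$ is $\mu(\sum_ix_i^*y_i)$. So this is the functor defined
in \cite{B1}.

\begin{prop}\label{galfib}
The functor $\eta_Z$ is a $*$-fibre functor, and $Z\mapsto\eta_Z$ is a functor
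$\Gal\to\Fib$.
\end{prop}

\pf Consider the right $Z$-linear map
$$\beta_V:(V\wedge Z)\ot Z\longrightarrow V\ot Z,\qquad
\Big(\sum_iv_i\ot x_i\Big)\ot z\longmapsto\sum_iv_i\ot x_iz.$$
As $\kappa_Z$ is a left colinear unitary, $1_V\ot\kappa_Z$ restricts to a unitary
from $(V\wedge Z)\ot Z$ onto $(V\wedge A)\ot Z$. By the definition of
$V\wedge Z$, this restriction equals $(\alpha_V\ot1_Z)\circ\beta_V$. But
$\alpha_V:V\to V\wedge A$ is unitary, by (\ref{cot}) and lemma \ref{reg}. Hence
$\beta_V$ is unitary.

In particular the free $Z$-module $(V\wedge Z)\ot Z$ is finitely generated. So it
equals $E\ot Z$ for a finite-dimensional subspace $E$ of $V\wedge Z$, and
$V\wedge Z=E$ because $Z\neq0$. Next,
$$\beta_\C\circ(\widetilde\eta_1\ot1_Z)=1_Z,\qquad
\beta_{V\ot W}\circ(\widetilde\eta_{V,W}\ot1_Z)=(\beta_V)_{13}\circ(1\ot\beta_W),$$
where $(\beta_V)_{13}$ acts on the outer factors of $(V\wedge Z)\ot W\ot Z$. So
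the constraints become unitary after tensoring with $Z$, and are therefore
unitary. The maps $\eta_Z(f)$ and $\eta_Z(f^*)$ are adjoint, being restrictions
of $f\ot1_Z$ and $f^*\ot1_Z$. Finally, a unitary morphism $g:Z\to T$ gives the
unitary monoidal isomorphism $(1_V\ot g)_V$ from $\eta_Z$ to $\eta_T$. \eop

\begin{prop}\label{fibgal}
If $\eta$ is a $*$-fibre functor, then $\eta(A)$ is a unitary Galois extension,
and $\eta\mapsto\eta(A)$ is a functor $\Fib\to\Gal$.
\end{prop}

\pf Let $Z=\eta(A)$. The maps $m:A\ot A\to A$, $\iota:\C\to A$ and
$\Delta:A\to A_0\ot A$ are colinear. Their images under $\eta$ are maps
$m_Z:Z\ot Z\to Z$, $\iota_Z:\C\to Z$ and $\alpha_Z:Z\to A\ot Z$. Apply $\eta$ to
the associativity and unit laws of $A$ and to the identities
\begin{gather*}
(\Delta_0\ot1)\Delta=(1\ot\Delta)\Delta,\qquad(\varepsilon_0\ot1)\Delta=1,\\
\Delta\iota=\iota_0\ot\iota,\qquad
\Delta m=(m_0\ot m)(1\ot\tau\ot1)(\Delta\ot\Delta).
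\end{gather*}
By lemma \ref{ext}, the results are the axioms of a left comodule algebra for
$Z$. We have $Z\neq0$ because $\iota$ is an isometry. The canonical map
$$\kappa_Z=(1\ot m_Z)(\alpha_Z\ot1)=\eta\big(\kappa_A:A\ot A\to A_0\ot A\big)$$
is unitary by lemmas \ref{reg} and \ref{ext}. If $u:\eta\to\theta$ is a morphism
of $\Fib$, the unitary $u_A$ intertwines the images of $m$, $\iota$ and $\Delta$,
since $u$ is natural and monoidal and $u_{A_0}=1_A$. \eop

\subsection{The equivalence of categories}

\begin{theo}[Bichon]
For every unitarizable Hopf $*$-algebra $A$, the functor $Z\mapsto\eta_Z$ is an
equivalence of categories $\Gal\to\Fib$, with quasi-inverse
$\eta\mapsto\eta(A)$.
\end{theo}

\pf The two natural isomorphisms come from the two bijections (\ref{cot}).

\step1 Let $Z$ be a unitary Galois extension. For $M\in\U(A)$, the space
$M\wedge Z$ is the union of the $V\wedge Z$ with $V\subset M$
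finite-dimensional. So the extension of $\eta_Z$ to $\U(A)$ is given by the same
formulas as $\eta_Z$. Thus $\eta_Z(A)$ is the subalgebra $A\wedge Z$ of
$A\ot Z$, with the coaction $\Delta\ot1_Z$ and the induced scalar product. The
bijection $\alpha_Z:Z\to A\wedge Z$ is a colinear algebra morphism, natural in
$Z$. It is unitary because $\alpha_Z(x)=\kappa_Z(x\ot1)$ and $\la1,1\ra=1$.

\step2 Let $\eta$ be a $*$-fibre functor, let $Z=\eta(A)$, and let
$V\in\U_f(A)$. The coaction $\alpha_V:V\to V_0\ot A$ is a colinear isometry onto
the kernel of the colinear map
$$(\alpha_V)_0\ot1-1\ot\Delta:\ V_0\ot A\longrightarrow V_0\ot A_0\ot A.$$
The functor $\eta$ sends this map to $\alpha_V\ot1_Z-1_V\ot\alpha_Z$. By lemma
\ref{ext}, $\gamma_V=\eta(\alpha_V)$ is therefore a unitary from $\eta(V)$ onto
$V\wedge Z=\eta_Z(V)$. Applying $\eta$ to
$$\alpha_Wf=(f_0\ot1)\alpha_V,\qquad\alpha_\C=\iota,\qquad
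\alpha_{V\ot W}=(1\ot1\ot m)(1\ot\tau\ot1)(\alpha_V\ot\alpha_W),$$
where $f:V\to W$ is colinear, shows that $\gamma:\eta\to\eta_Z$ is natural and
monoidal. It is also natural in $\eta$: for a morphism $u:\eta\to\theta$ we have
$u_{V_0\ot A}=1_V\ot u_A$, and hence
$(1_V\ot u_A)\,\eta(\alpha_V)=\theta(\alpha_V)\,u_V$. \eop

\section{$C^*$-norms on a Galois extension}

\subsection{The regular representation}

The operators $L_x$ that defined the involution also give
\cite[Theorem 5.2.1]{B1}.

\begin{theo}[Bichon]
Every object $Z$ of $\Gal$ has a $C^*$-norm. The supremum of all
$C^*$-semi-norms on $Z$ is finite, and so is the largest $C^*$-norm.
\end{theo}

\pf Let $\|x\|=\mu(x^*x)^{1/2}$, and write $\alpha_Z(x)=\sum_ia_i\ot x_i$ with
$(a_i)$ orthonormal. By (\ref{mu}), $\sum_ix_i^*x_i=\|x\|^2\,1$. Hence
$\|x_iy\|\leq\|x\|\,\|y\|$ for all $y\in Z$, and $p(x_i)\leq\|x\|$ for every
$C^*$-semi-norm $p$. Since $x=\sum_i\varepsilon(a_i)x_i$, both $p(x)$ and the
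operator norm of $L_x$ are at most $\|x\|\sum_i|\varepsilon(a_i)|$. In
particular $x\mapsto L_x$ is a faithful $*$-representation by bounded operators
on the completion of $Z$, and its operator norm is a $C^*$-norm. \eop

\end{document}
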